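\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}_{\infty}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
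\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Cl}{\mathcal{C}\ell}
\newcommand{\N}{\mathrm{N}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\bc}{bc}

\begin{document}

\title[A Waldspurger formula for Drinfeld modular forms]{A Waldspurger formula for nearly holomorphic Drinfeld modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be odd and let $L$ be an imaginary quadratic extension of $\FF_q(\theta)$ with quadratic character $\eta$. Let $f$ be a Drinfeld cuspidal eigenform of any weight for $\GL_2(\FF_q[\theta])$ which is ordinary at one prime and spans its Hecke eigenspace. We construct a base change $f_L$ of $f$ to $L$ and evaluate its characteristic $p$ valued $L$-function, defined by Goss's Mellin transform, on two families of characters. At characters factoring through the norm, it is the product of the $L$-functions of $f$ and $f\otimes\eta$. At anticyclotomic Hecke characters, it is an explicit constant times the square of a sum of CM values of a Maass--Shimura derivative of $f$. This is an analogue of Waldspurger's formula. We deduce that these $L$-values are algebraic multiples of monomials in two periods and that infinitely many of them are transcendental.
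\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Two theorems govern the values at CM points of the Maass--Shimura derivatives of an elliptic newform $f$. Shimura \cite{Shi75} proved that they are algebraic multiples of powers of a period. Waldspurger's formula \cite{Wal85} identifies them: the square of their sum over a class group, twisted by a Hecke character $\psi$, is essentially the central value of the $\psi$-twisted $L$-function of the base change of $f$.

For Drinfeld modular forms, the first theorem is now known. It is due to Chang \cite{Cha12} for the forms themselves, to Chen and Gezmi\c{s} \cite{CG23} for nearly holomorphic forms over $\FF_q[\theta]$, and to Gezmi\c{s} and Venkata \cite{GV25} for every admissible coefficient ring. These results leave the algebraic factor undetermined, and they give transcendence provided that this factor is non-zero.

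This paper proves an analogue of the second theorem. Waldspurger formulas over function fields are known for complex valued automorphic forms \cite{CW19,YZ17}, but the usual passage from those to Drinfeld modular forms, by reduction modulo $p$, is confined to weight two \cite{GR96}. In higher weight we know of no earlier formula of this kind and of no earlier construction of a base change, so we must also produce the form whose $L$-function is to be evaluated. A different link between modular objects and $L$-values, for $L$-functions of Drinfeld modules, was found recently by Gezmi\c{s} and Green \cite{GG26}.

\subsection{Drinfeld cusp forms and their $L$-functions}
Let $q$ be a power of an odd prime $p$. Put $A=\FF_q[\theta]$, $K=\FF_q(\theta)$ and $K_\infty=\FF_q((1/\theta))$, with $|\theta|=q$. Let $\CC$ be the completion of an algebraic closure of $K_\infty$, let $\sgn:K_\infty^\times\to\FF_q^\times$ be the leading coefficient, and let $\tilde\pi$ be the Carlitz period. We identify fractional ideals of $A$ with their monic generators.

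Fix a squarefree $D\in A$ which is not a square in $K_\infty$. Put $L=K(\sqrt D)\subset\CC$ and $B=A[\sqrt D]$. We write $\lambda\mapsto\bar\lambda$ for the conjugation of $L_\infty/K_\infty$, $\N$ for the norm, and $\eta=\prod_v\eta_v$ for the quadratic idele class character of $L/K$. Thus $\N\fb$ is monic for every fractional ideal $\fb$ of $B$.

Let $S_{k,l}$ be the space of Drinfeld cusp forms of weight $k$ and type $l$ for $\GL_2(A)$, with the Hecke operators
\[
T_\fp f(z)=\fp^{k-1}f(\fp z)+\fp^{-1}\sum_{b\bmod\fp}f\Big(\frac{z+b}{\fp}\Big).
\]
Throughout, $f\in S_{k,l}$ is a non-zero eigenform, $T_\fp f=\chi(\fp)f$, and $\chi$ is extended to a completely multiplicative function. We set $n=k-2$ and $m=l-1$, so that $n\equiv2m\pmod{q-1}$. We make two assumptions.
\begin{itemize}
\item[(H1)] \emph{$f$ is ordinary at one prime.} There is a prime $\fq$ of $A$ such that $\chi(\fq)$ is a unit at some place of $\overline K$ above $\fq$.
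\item[(H2)] \emph{$f$ spans its eigenspace.} Every form in $S_{k,l}$ with the eigenvalues $\chi(\fp)$ is a multiple of $f$.
\end{itemize}
Neither assumption involves $L$. Examples are given in \S\ref{S:examples}.

Teitelbaum's residue map \cite{Tei91} attaches to $f$ and to each $A$-lattice $\Lambda\subset K^2$ a distribution $c_f(\Lambda)$ on $\PP^1(K_\infty)$. A \emph{cusp form over $L$} of weight $(k,k)$ is a harmonic cocycle $F$ of the same kind, with one weight for each embedding of $L$ (Definition \ref{D:cusp}). It gives a distribution $F(\Lambda)$ on $\PP^1(L_\infty)$ for each $B$-lattice $\Lambda\subset L^2$.

Call a $\CC^\times$-valued character $\varphi$ of $K_\infty^\times$ \emph{admissible} if $|\varphi(\xi)|=|\xi|^{n/2}$ and $\varphi(\xi)=\xi^y$ on $1$-units for some $y\in\mathbb Z_p$. For such $\varphi$ with $\varphi(\zeta)=\zeta^m$ on $\FF_q^\times$, put
\[
\cL(f,\varphi)=\int_{K_\infty^\times}\varphi\,dc_f(A^2),\qquad
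\cL(f\otimes\eta,\varphi)=\sum_{u\in(A/D)^\times}\Big(\frac uD\Big)\int_{K_\infty^\times}\varphi\eta_\infty\,dc_f(\Lambda_u),
\]
where $(\frac uD)=\prod_{v\mid D}\eta_v(u)$ and $\Lambda_u=\{(\xi_1,\xi_2)\in A^2:\xi_1\equiv u\xi_2\bmod D\}$. Up to sign, $\cL(f,\cdot)$ is the $L$-function of Goss \cite{Gos92} on its central line, and $\cL(f\otimes\eta,\cdot)$ is its quadratic twist.

Call a character $\psi_\infty$ of $L_\infty^\times$ \emph{admissible} if $|\psi_\infty(\xi)|=|\xi|^n$ and $\psi_\infty(\xi)=\xi^y\bar\xi^{y'}$ on $1$-units for some $y,y'\in\mathbb Z_p$. A \emph{Hecke character} is a character $\psi$ of the group of fractional ideals of $B$, together with an admissible $\psi_\infty$, such that
\[
\psi(\lambda B)=\sgn(\N\lambda)^{-m}\psi_\infty(\lambda),\qquad\lambda\in L^\times.
\]
The $L$-function of a cusp form $F$ over $L$ is
\begin{equation}\label{E:Lfunction}
\cL(F,\psi)=\sum_{\fb\in\Cl(B)}\psi(\fb)^{-1}\int_{L_\infty^\times}\psi_\infty\,dF(\fb\oplus B).
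\end{equation}
Each $\varphi$ as above gives a Hecke character $\varphi\circ\N$. We call $\psi$ \emph{anticyclotomic of exponent $r\geq0$} if $\psi_\infty(\xi)=\bar\xi^{\,k+r-1}/\xi^{r+1}$.

\subsection{Special values at CM points}
At a point $z\in L\setminus K$, the Maass--Shimura derivative of \cite{CG23,GV25} takes the value
\begin{equation}\label{E:delta}
\delta_k^rf(z)=\tilde\pi^{-r}\sum_{i=0}^r\binom{k+r-1}{i}\frac{(\partial^{[r-i]}f)(z)}{(z-\bar z)^i},
\end{equation}
where $\partial^{[j]}$ is the $j$-th hyperderivative. We represent each class in $\Cl(B)$ by an ideal $\fa=A\,\N\fa+A(b+\sqrt D)$ with $b\in A$, and we put $z_\fa=(b+\sqrt D)/\N\fa$. Our main result, proved in \S\S4--6, is the following.

\begin{theorem}\label{T:main}
Assume \emph{(H1)} and \emph{(H2)}. There is a non-zero cusp form $f_L$ over $L$ of weight $(k,k)$ with the following properties.
\begin{itemize}
\item[(i)] For every prime $\fP$ of $B$, we have $T_\fP f_L=\chi(\N\fP)f_L$.
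\item[(ii)] For every admissible $\varphi$ with $\varphi(\zeta)=\zeta^m$ on $\FF_q^\times$,
\[
\cL(f_L,\varphi\circ\N)=\cL(f,\varphi)\,\cL(f\otimes\eta,\varphi).
\]
\item[(iii)] For every $r\geq0$ and every anticyclotomic $\psi$ of exponent $r$,
\[
\cL(f_L,\psi)=\frac{(4D)^{k+r-1}\,\tilde\pi^{2r}}{\sgn(-4D)^{m}}
\Bigg(\sum_{\fa\in\Cl(B)}\frac{\delta_k^rf(z_\fa)}{\psi(\fa)\,\N\fa^{r+1}}\Bigg)^2.
\]
\end{itemize}
\end{theorem}

Parts (i) and (ii) say that $f_L$ is a base change of $f$, both for its eigenvalues and for its $L$-function. Part (iii) is the Waldspurger formula. One form $f_L$ serves for all $r$ and $\psi$.

Combined with the algebraicity of CM values, the formula determines the arithmetic nature of these $L$-values. Let $w$ be a period of a Drinfeld module of rank two over $\overline K$ with CM by $B$. Our second result is proved in \S6.

\begin{theorem}\label{T:trans}
In the situation of Theorem \ref{T:main}, there are infinitely many $r$ for which $\cL(f_L,\psi)\neq0$ for some anticyclotomic $\psi$ of exponent $r$. If the expansion of $f$ at infinity has coefficients in $\overline K$, then
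\[
\cL(f_L,\psi)\in\overline K\cdot w^{2k+4r}\,\tilde\pi^{-2k-2r}
\]
for every anticyclotomic $\psi$ of exponent $r$. In this case the non-zero values are transcendental, and any two of them with different exponents are algebraically independent over $\overline K$.
\end{theorem}

The proof compares two kernel functions. The first is a sum over matrices with entries in $K$, and a suitable Hecke operator $h$ turns it into $c_f\otimes c_f$. The second is a sum over Hermitian matrices weighted by a genus character, and $f_L$ comes from the same $h$. Parts (ii) and (iii) then reduce to counting ideals of given norm.

The main difficulty is to show that $f_L$ is harmonic and is an eigenform. The construction only places it in a generalized eigenspace, and in characteristic $p$ we have neither a positive definite inner product nor additive characters with which to exclude Jordan blocks. We therefore lift the highest weight components of both kernels to Witt vectors, where an identity of Kloosterman sums relates them. Assumption (H1) controls the lifts and ensures that these components determine $f_L$.

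Several of the ideas have classical models. The Hermitian kernel and the Kloosterman identity are analogues of those in Zagier's treatment \cite{Zag75} of the Doi--Naganuma lift \cite{DN69}; see \cite{BY07} for twists by genus characters. The comparison in \S5 follows the pattern of Jacquet's relative trace formulas \cite{Jac86,Jac87} and of Gross's computation \cite{Gro87}. Our use of ordinarity goes back to Hida \cite{Hid86}. The description of CM values as moments of a distribution is due, in the $p$-adic setting, to Franc \cite{Fra11}; see also \cite{BDIS02}.

\begin{remark}
We treat odd $q$, level one and the maximal order of $L$. Assumption (H1) excludes some eigenforms, such as the discriminant $\Delta$. Assumption (H2) is multiplicity one in a fixed weight and type, which we do not prove in general. The $L$-functions above are Mellin transforms, and we do not assert that they have Euler products. Nor do we assert that (i) alone determines $f_L$ up to a scalar.
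\end{remark}

\subsection{Outline of the paper}
In \S2 we set up harmonic cocycles and their integrals, and we study the part of the Hecke module that belongs to $f$. In \S3 we introduce the two kernels. In \S4 we construct $f_L$. In \S5 we prove the two formulas for its $L$-function. In \S6 we prove non-vanishing and transcendence, and we give examples.

\section{Preliminaries and Background}
This section collects the facts on harmonic cocycles that we need. We let $E$ be $K$ or $L$, with ring of integers $A$ or $B$ respectively.

\subsection{Lattices, balls and harmonic cocycles}
The group $\GL_2(E_\infty)$ acts on column vectors, and on $\PP^1(E_\infty)$ with coordinate $\xi=\xi_1/\xi_2$. A \emph{ball} is a translate of $e_0=\{|\xi|\leq1\}$. The stabilizer of $e_0$ is generated by the scalars and the invertible integral matrices whose lower left entry is a non-unit. Balls correspond to oriented edges of the Bruhat--Tits tree, and the complement $e^c$ is the opposite edge. The maximal proper sub-balls of $e$ are its \emph{children}.

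Consider pairs $y=(\Lambda,e)$ of a lattice $\Lambda\subset E^2$ and a ball $e$. The group $\GL_2(E)$ acts on them with finite stabilizers $\Gamma_y$. Reduction theory \cite[Chap.~II, \S2]{Ser80} gives the following.
\begin{itemize}
\item[(R1)] There is a finite set of fractional ideals $\fc$ such that, for each $R>0$, all but finitely many orbits contain a pair fixed by $\{\smat1\tau01:\tau\in\fc,\ |\tau|\leq R\}$ for one of these $\fc$.
\item[(R2)] If $e$ tends to a point of $\PP^1(E)$ at bounded distance from a half-line, then $(\Lambda,e)$ leaves every finite set of orbits.
\end{itemize}

Let $W$ be the ring of Witt vectors of $\CC$ and let $[\,\cdot\,]$ be the Teichm\"uller lift. A \emph{coefficient module} is a $W$-module $V$ of finite length with a linear action of $\GL_2(E)$. Outside Lemma \ref{L:witt}, we only use vector spaces over $\CC$. Put
\[
\gamma*v=[\sgn\N_{E/K}\det\gamma]^{-m}\gamma v.
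\]
Let $\cF_E(V)$ be the module of $V$-valued functions $c$ on pairs which satisfy $c(\gamma y)=\gamma*c(y)$ and are supported on finitely many orbits. It carries the commuting operators
\[
T_\fP c(\Lambda,e)=\sum_{\Lambda'}c(\Lambda',e),\qquad Uc(\Lambda,e)=\sum_{e'}c(\Lambda,e'),
\]
where $\Lambda'$ runs over the sublattices of prime index $\fP$ and $e'$ over the children of $e$. If $Uc=c$, then $c(\Lambda,e)+c(\Lambda,e^c)$ is independent of $e$, hence zero by (R2). So the $U$-fixed elements are harmonic cocycles.

Let $V_k$ be the dual of the space of homogeneous polynomials of degree $n$ on $\CC^2$. It is the span of the tensors $\xi^{\otimes n}$ in $V^{\otimes}:=(\CC^2)^{\otimes n}$. We use Teitelbaum's theorem in the following form.

\begin{theorem}[{\cite{Tei91}, \cite[Thm.~5.10]{Boc02}}]\label{T:teitelbaum}
The residues of $P(z,1)f(z)\,dz$ along the annuli of the tree define a Hecke equivariant isomorphism $f\mapsto c_f$ from $S_{k,l}$ onto the $U$-fixed part of $\cF_K(V_k)$. Each $c_f(\Lambda)$ extends to locally analytic homogeneous functions of degree $n$, as the limit of its values on piecewise Taylor polynomials, and
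\[
f(z)=\int_{\PP^1(K_\infty)}\frac{dc_f(A^2)(\xi)}{z-\xi}.
\]
\end{theorem}

\begin{definition}\label{D:cusp}
Let $\gamma\in\GL_2(L)$ act on $V_k\otimes V_k$ by $\gamma\otimes\bar\gamma$. A \emph{cusp form over $L$ of weight $(k,k)$} is a $U$-fixed element of $\cF_L(V_k\otimes V_k)$.
\end{definition}

\subsection{Integration}\label{S:int}
Let $c$ be $c_f$ or a cusp form over $L$, and put $d_E=n[E:K]$. We write $\int_eP\,dc(\Lambda)$ for $c(\Lambda,e)(P)$. On setting $\xi_2=1$, the polynomials $P$ that can be integrated become those of degree at most $n$ in $\xi$, or in each of $\xi$ and $\bar\xi$.

For $y=(\Lambda,ge_0)$, the norm
\[
\|P\|_y=|\det\Lambda/\det g|^{d_E/2}\sup_{\xi\in e_0}|P(g(\xi,1)^t)|
\]
depends only on $y$, and $\|P\|_{\gamma y}=\|P\circ\gamma\|_y$. Since $c$ is supported on finitely many orbits, there is a constant $C$ with
\begin{equation}\label{E:growth}
|c(y)(P)|\leq C\|P\|_y\quad\text{for all $y$ and $P$.}
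\end{equation}
In particular, for fixed $\Lambda$, the integral over a ball $e\subset E_\infty$ of radius $\rho$ is $O(\rho^{-d_E/2}\sup_e|P|)$.

For $\rho<1$ in $|E_\infty^\times|$, a \emph{$\rho$-cell} is a ball $\{\xi:|\xi/\xi_0-1|\leq\rho\}$. The $\rho$-cells partition $E_\infty^\times$, and by (R2) $c(\Lambda,\cdot)$ vanishes on almost all of them. An \emph{approximation} of an admissible character $\omega$ is a family of functions $\omega_\rho$, polynomial of the above degrees on each $\rho$-cell, such that
\[
|\omega_\rho(\xi)-\omega(\xi)|=O(\rho^{n+1}|\xi|^{d_E/2})
\]
uniformly in $\rho$ and $\xi$. Taylor polynomials of total degree $n$ give one. By \eqref{E:growth}, changing the approximation, or passing to the next value of $\rho$, changes the contribution of each cell by $O(\rho^{n+1-d_E/2})=O(\rho)$. Hence
\[
\int_{E_\infty^\times}\omega\,dc(\Lambda):=\lim_{\rho\to0}\int_{E_\infty^\times}\omega_\rho\,dc(\Lambda)
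\]
exists and is independent of choices. As the estimate is uniform, it is also the convergent sum of the integrals over the circles $|\xi|=\text{const}$. By equivariance, the summands in \eqref{E:Lfunction} depend only on the class of $\fb$.

\subsection{The Hecke module of $f$}
Let $\TT_E$ be the polynomial ring over $\CC$ in the symbols $T_\fP$ and $U$, and put $\TT=\TT_K$. Its monomials are written $T_\fn U^s$ with $\fn$ monic and $s\geq0$. Let $\widetilde\TT$ be the polynomial ring over $W$ in the same symbols as $\TT$. Define
\[
\bc:\TT_L\to\TT,\qquad T_\fP\mapsto T_{\N\fP},\quad U\mapsto U^{d_\infty},
\]
where $d_\infty$ is the residue degree of $L_\infty/K_\infty$. Let $\fm=\fm_K\subset\TT$ be generated by $U-1$ and all $T_\fp-\chi(\fp)$, and put $\fm_L=\bc^{-1}(\fm)$. We also write $\fm$ for its preimage in $\widetilde\TT$.

\begin{lemma}\label{L:orbit}
Let $G$ be an elementary abelian $p$-group acting on a $W$-module $V$ whose length is at most the rank of $G$. Then $\sum_{\gamma\in G}\gamma$ kills $V$.
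\end{lemma}
\begin{proof}
This element is the product of the $1+\gamma+\dots+\gamma^{p-1}$ over a basis of $G$. Each factor lies in the maximal ideal of the local ring $W[G]$.
\end{proof}

Consider a finite dimensional representation $V$ of the monoid $\Mat_2(\CC)$ if $E=K$, or of $\Mat_2(\CC)\times\Mat_2(\CC)$ if $E=L$. In the second case $\gamma\in\GL_2(L)$ acts as $(\gamma,\bar\gamma)$. We call $V$ \emph{negligible} if two conditions hold:
\begin{itemize}
\item in some basis its entries are polynomials over $\FF_p$ in $p$-power roots of the coordinates;
\item every singular matrix, respectively every pair of singular matrices, acts as zero.
\end{itemize}

\begin{lemma}\label{L:ordinary}
If $V$ is negligible, no non-zero element of $\cF_E(V)$ is killed by a power of $\fm_E$.
\end{lemma}
\begin{proof}
Extend the $\fq$-adic absolute value given by (H1) to the abstract field $\CC$, and let $\|\cdot\|$ be the corresponding maximum norm on $V$. For a lattice $\Lambda$, choose $g\in\GL_2(E)$ whose columns are a basis of $\Lambda$ at all primes above $\fq$, and put $\|v\|_\Lambda=\|g^{-1}v\|$. Then $\|c(\Lambda,e)\|_\Lambda$ is constant on orbits, so it has a maximum $\|c\|$.

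A sublattice $\Lambda'$ of index $\prod_{\fP\mid\fq}\fP$ is given by an integral matrix which, together with its conjugate, is singular over the residue field of our absolute value. Its matrix on $V$ therefore reduces to zero, and $\|v\|_\Lambda<\|v\|_{\Lambda'}$ for $v\neq0$. Hence $T=\prod_{\fP\mid\fq}T_\fP$ satisfies $\|Tc\|<\|c\|$ for $c\neq0$. But on an element killed by $\fm_E$, the operator $T$ acts by the unit $\chi(\fq)$ or $\chi(\fq)^2$.
\end{proof}

Now let $E=K$. Let $\cP(V)$ be the span of the Poincar\'e series
\[
y'\mapsto\sum_{\gamma y=y'}\gamma*v,
\]
where $y$ is a pair and $v\in V$. It is stable under $\widetilde\TT$. It consists of the equivariant functions whose value at each $y$ is a trace from $\Gamma_y$, and it has finite length by (R1) and Lemma \ref{L:orbit}. Let $M(V)$ be its $\fm$-primary component.

\begin{lemma}\label{L:exact}
The module $M(V)$ contains every $\fm$-primary submodule of $\cF_K(V)$ of finite length. The functor $V\mapsto M(V)$ is exact.
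\end{lemma}
\begin{proof}
Let $\mathcal G$ be such a submodule, $c\in\mathcal G$ and $y=(\Lambda,e)$. Since $U$ is bijective on $\mathcal G$, for every $s$ we can write $c(y)=\sum c'(\Lambda,e')$, where $c'\in\mathcal G$ and $e'$ runs over the descendants of $e$ of generation $s$.

A non-trivial $p$-subgroup $G$ of $\Gamma_y$ fixes one point $\xi_0\in\PP^1(K)$ and acts freely on the rest of $\PP^1(K_\infty)$. Suppose $\xi_0\notin e$. By compactness $G$ permutes the $e'$ freely for large $s$, so $c(y)$ is a trace from $G$. Suppose $\xi_0\in e$. By (R2), the $e'$ containing $\xi_0$ contributes zero for large $s$. For each other $e'$, the first case shows that $c'(\Lambda,e')$ is a trace from the stabilizer of $e'$ in $G$. So $c(y)$ is again a trace from $G$. Taking for $G$ a Sylow subgroup, we see that the $\Gamma_y$-invariant vector $c(y)$ is a trace from $\Gamma_y$. This proves the first assertion.

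The first assertion gives left exactness. Finally, $\cP$ preserves surjections, and hence so does $M$.
\end{proof}

Put $M=M(V_k)$ and let $J\subset\TT$ be its annihilator. By Theorem \ref{T:teitelbaum} and (H2), the socle of $M$ is $\CC c_f$. By Lemmas \ref{L:ordinary} and \ref{L:exact},
\begin{equation}\label{E:control}
M\cong M(V)\quad\text{via any map $V_k\to V$ with negligible kernel and cokernel.}
\end{equation}
This applies to $V_k\subset V^\otimes$, because a singular matrix maps $V^\otimes$ into a line $\CC\xi^{\otimes n}$.

\section{Two kernel functions}
We now define a kernel over $K$ and a kernel over $L$, both indexed by $\TT$, and determine how Hecke operators act on them.

\subsection{Definition of the kernels}
We identify $\xi\otimes\xi'$ with the matrix $\xi\xi'^{\,t}$, so that a pair $(g,g')$ acts by $x\mapsto gxg'^{\,t}$. Let $\cD$ be the dual of the space of homogeneous polynomials of degree $n$ on $\Mat_2(\CC)$. It is spanned by the $x^{\otimes n}$, and
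\[
V_k\otimes V_k\subset\cD\subset V^\otimes\otimes V^\otimes.
\]
An element of $V_k\otimes V_k$ is evaluated on a polynomial by restricting that polynomial to matrices of rank one.

Let $e=ge_0$ and $e'=g'e_0$ be balls and let $s\geq0$. We say that $x\in\GL_2(E_\infty)$ has \emph{position $s$ in $(e,e')$} if $x'=g^{-1}x(g'^{-1})^t$ satisfies
\[
|x'_{22}|=\max_{i,j}|x'_{ij}|,\qquad|\det x'|=q^{-s}|x'_{22}|^2.
\]
This does not depend on $g$ and $g'$. If $e,e'\subset E_\infty$ have radii $\rho,\rho'$, it means that
\begin{equation}\label{E:position}
x_{12}/x_{22}\in e,\qquad x_{21}/x_{22}\in e',\qquad|\det x|=q^{-s}\rho\rho'|x_{22}|^2.
\end{equation}

For pairs $y=(\Lambda,e)$ and $y'=(\Lambda',e')$ over $K$, let $X_{\fn,s}(y,y')$ be the set of $x\in\Lambda\otimes_A\Lambda'$ of position $s$ in $(e,e')$ such that $\det x$ generates $\fn\det\Lambda\det\Lambda'$. It is bounded and discrete, hence finite. Put
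\[
\Theta_K(T_\fn U^s)(y,y')=\sum_{x\in X_{\fn,s}(y,y')}\sgn(\det x)^{-m}x^{\otimes n}\in\cD.
\]

For a pair $y=(\Lambda,e)$ over $L$, let $\Herm(\Lambda)$ be the set of Hermitian matrices in $\Lambda\otimes_B\bar\Lambda$. Let $X_{\fn,s}(y)$ be the finite set of $x\in\Herm(\Lambda)$ of position $s$ in $(e,\bar e)$ such that $\det x$ generates $D\fn\,\N(\det\Lambda)$. The \emph{genus character} $\epsilon_y(x)\in\{0,\pm1\}$ is the product of the following factors.
\begin{itemize}
\item At $\infty$ the factor is $\eta_\infty(x'_{22})$, computed with $g'=\bar g$. Another choice of $g$ multiplies $x'_{22}$ by a norm and a $1$-unit, so it is well defined.
\item At $v\mid D$, write $x$ in a basis of $\Lambda_v$. Modulo the prime above $v$ it becomes a singular symmetric matrix $t\,\xi\xi^t$ with $\xi\neq0$. The factor is the quadratic residue symbol of $t$, which is $0$ if $t=0$.
\end{itemize}
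Then $\epsilon_{\gamma y}(\gamma x\bar\gamma^t)=\epsilon_y(x)$ for $\gamma\in\GL_2(L)$. Put
\[
\Theta_L(T_\fn U^s)(y)=\sum_{x\in X_{\fn,s}(y)}\epsilon_y(x)\sgn(\det x)^{-m}x^{\otimes n}\in\cD.
\]
We extend $\Theta_K$ and $\Theta_L$ linearly to $\TT$. Their values are equivariant in each variable.

Suppose $y=(\fb\oplus B,e)$ with $e\subset L_\infty$. Then $x=\smat{d\N\fb}{\beta}{\bar\beta}{a}$ with $a,d\in A$ and $\beta\in\fb$. The product formula for $\eta$ gives $\epsilon_y(x)=\prod_{v\mid a}\epsilon_v$, where
\begin{equation}\label{E:genus}
\epsilon_v=\begin{cases}
\eta_v(a)&\text{if }v\nmid D,\\
\eta_v(ad\,\N\fb)&\text{if }v\mid D,\ v\nmid d,\\
0&\text{if }v\mid D,\ v\mid d.
\end{cases}
\end{equation}

\subsection{The action of Hecke operators}

\begin{proposition}\label{P:hecke}
For $h\in\TT$, the following statements hold.
\begin{itemize}
\item[(i)] In each variable, $\Theta_K(h)$ and $\Theta_L(h)$ are supported on a finite set of orbits independent of $h$.
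\item[(ii)] $\Theta_K(h)\in\cF_K(V^\otimes)\otimes\cF_K(V^\otimes)$ is symmetric, and $\Theta_K(h)=(h\otimes1)\Theta_K(1)$.
\item[(iii)] $T\Theta_L(h)=\Theta_L(\bc(T)h)$ for all $T\in\TT_L$.
\item[(iv)] $\Theta_L(h)(\fa\Lambda,e)=\N\fa^n\,\Theta_L(h)(\Lambda,e)$ for all fractional ideals $\fa$ of $B$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) The group $\Gamma_y$ acts freely on $X_{\fn,s}(y,y')$, so the claim for $\Theta_K$ follows from (R1) and Lemma \ref{L:orbit}. Over $L$, a translation by $\tau\neq0$ fixes $x$ only if $x_{22}=0$ and $\Tr(\tau x_{21})=0$. So the stabilizer of $x$ among translations lies in a $K$-line. Write $\fc=A\tau_1\oplus A\tau_2$ in (R1). On each orbit of the translation group, its intersection with one of $A\tau_1$, $A\tau_2$ acts freely, and Lemma \ref{L:orbit} applies once $R$ is large.

(ii) Symmetry follows from $x\mapsto x^t$. By \eqref{E:position}, $x$ has position $s+1$ in $(e,e')$ exactly when it has position $s$ in $(e'',e')$ for a child $e''$ of $e$, and this child is unique. This treats $U$. If $x\in X_{\fn\fp,s}(y,y')$, then $x$ has rank $1$ or $0$ modulo $\fp$. Accordingly, $1$ or $|\fp|+1$ sublattices $\Lambda''\subset\Lambda$ of index $\fp$ satisfy $x\in\Lambda''\otimes\Lambda'$. Both numbers equal $1$ in $\CC$, which treats $T_\fp$.

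(iii) The operator $U$ and split primes are treated as in (ii). Let $\fP$ lie above a non-split prime $v$ and let $x\in X_{\fn\N\fP,s}(y)$. In a basis of $\Lambda_v$ we have $v^2\mid\det x$. We must show that the sum of $\epsilon_{(\Lambda',e)}(x)$, over sublattices $\Lambda'$ of index $\fP$ with $x\in\Herm(\Lambda')$, is congruent to $\epsilon_y(x)$ modulo $p$. Such sublattices correspond to points of a projective line over $B/\fP$. In a basis where $\Lambda'$ is defined by $\fP\mid\xi_1$, we have $x\in\Herm(\Lambda')$ exactly when $\N\fP\mid x_{11}$ and $\fP\mid x_{12}$.

If $x\not\equiv0\pmod\fP$, the kernel of its reduction singles out the only possible $\Lambda'$. In the corresponding basis $x_{22}$ is a unit, so $v^2\mid\det x$ gives $\N\fP\mid x_{11}$. The genus character is unchanged.

If $x\equiv0\pmod\fP$, then $x=vx_1$ with $x_1$ integral; in the ramified case this uses $v^2\mid\det x$. For $v$ inert, the sublattices that occur correspond to the isotropic lines of the reduction of $x_1$. There are $|v|+1$, $1$ or $|v|^2+1$ of them, and the genus character is unchanged. For $v$ ramified, $\epsilon_y(x)=0$ and all sublattices occur. Up to sign, the sum of the factors at $v$ is the sum of the quadratic residue symbol of a binary quadratic form over $\PP^1(A/v)$. This is $0$ or $\pm|v|$.

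(iv) Use the bijection $x\mapsto\N\fa\cdot x$. It multiplies the genus character by
\[
\eta_\infty(\N\fa)\prod_{v\mid D}\eta_v(\N\fa)=\prod_{v\nmid D\infty}\eta_v(\N\fa)=1.\qedhere
\]
\end{proof}

\begin{proposition}\label{P:spectral}
There is $h_0\in\TT$ with $\fm h_0\subset J$ and $\Theta_K(h_0)=c_f\otimes c_f$.
\end{proposition}
\begin{proof}
Put $\mathsf w=\smat01{-1}0$. The elements of $X_{1,0}((\Lambda,e),(A^2,e'))$ are the matrices $\gamma\mathsf w$ such that $\gamma A^2=\Lambda$ and $\gamma(e'^c)$ is a child of $e$. Indeed, the identity $g\mathsf wg^t=(\det g)\mathsf w$ reduces the condition at $\infty$ to the case $e=e'=e_0$. There both versions say that, up to a scalar, $\gamma$ is integral and invertible with $\gamma_{21}$ a unit.

The tensor $\mathsf w^{\otimes n}\in V^\otimes\otimes V^\otimes$ is non-degenerate. Hence the contractions of $\Theta_K(1)$ in the second variable span $\mathcal M:=U\cP(V^\otimes)$. By Proposition \ref{P:hecke}(ii), $\Theta_K(1)$ defines an isomorphism of $\TT$-modules $\mathcal M^*\to\mathcal M$. The $\fm$-primary component of $\mathcal M$ is $M$ by \eqref{E:control}, so $M^*\cong M$.

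The socle of $M$ is a line, so $M^*$ is cyclic, and therefore $M\cong\TT/J$. Choose $h_0$ which generates the socle of $\TT/J$ and kills the other primary components of $\mathcal M$. Then $h_0\mathcal M=\CC c_f$. Thus $\Theta_K(h_0)$ is a non-zero symmetric element of $c_f\otimes\mathcal M$, and it remains to rescale $h_0$.
\end{proof}

\section{Construction of the base change}
The aim of this section is to show that $\Theta_L$, localized at $\fm$, satisfies the relations $J$ that hold over $K$.

\subsection{Kloosterman sums}
Let $\zeta_p$ be a primitive $p$-th root of unity over $W$, and let $\Psi(\sum c_i\theta^i)=\zeta_p^{\Tr_{\FF_q/\FF_p}c_{-1}}$. On $K/A=\bigoplus_vK_v/A_v$ this is a product of characters $\Psi_v$ of conductor $A_v$. For $u,u',c\in A$ with $c\neq0$, put
\begin{equation}\label{E:kloosterman}
\Kl(u,u';c)=\sum_{t\in(A/c)^\times}\Psi\Big(\frac{ut+u't^{-1}}c\Big)
=\sum_{\substack{b,b'\bmod c\\bb'\equiv u}}\Psi\Big(\frac{b+u'b'}c\Big).
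\end{equation}
For the second equality, detect the congruence by additive characters and sum over $b$.

Fix a fractional ideal $\fb$ of $B$. Put $Q(\beta)=\N\beta/\N\fb$ and $\langle\beta,\nu\rangle=\Tr(\beta\bar\nu)/\N\fb$. The lattice dual to $\fb$ is $\fb^\vee=\fb/\sqrt D$. For $g\in A$ prime to $D$, write $\eta(g)=\prod_{v\mid g}\eta_v(g)$.

\begin{lemma}\label{L:kloosterman}
Let $a,u\in A$ with $a\neq0$, and let $\nu\in\fb^\vee$. Then
\[
\sum_{\substack{\beta\in\fb/a\fb\\Q(\beta)\equiv Du\bmod a}}\Big(\prod_{v\mid a}\epsilon_v\Big)\Psi\Big(\frac{\langle\beta,\nu\rangle}a\Big)
=\sum_g\eta(g)\,|g|\,\Kl\big(u,DQ(\nu/g);a/g\big).
\]
Here $\epsilon_v$ is given by \eqref{E:genus} with $d=(Q(\beta)-Du)/a$, and $g$ runs over the monic divisors of $a$ prime to $D$ with $\nu/g\in\fb^\vee$.
\end{lemma}
\begin{proof}
If $v$ divides $a$ and $D$, then $v\mid Q(\beta)$, so $v$ divides $\langle\beta,\fb\rangle$. Hence $d\bmod v$ depends only on $\beta\bmod a\fb$, and the left side is well defined. Both sides are products over $v\mid a$. Fix such a $v$, let $S_v$ be the local factor on the left, and put $\|c\|=\#(A_v/c)$. For $y\in K_v^\times$, put
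\[
G(y)=\int_{\fb_v}\Psi_v\big(yQ(\beta)+\langle\beta,\nu\rangle/a\big)\,d\beta,\qquad
G_0(y)=\int_{\fb_v}\Psi_v(yQ(\beta))\,d\beta,
\]
where $\fb_v$ has volume one. If $\nu/(ay)\in\fb_v$, completing the square gives
\[
G(y)=\Psi_v\big(-Q(\nu)/(a^2y)\big)\,G_0(y).
\]

Suppose $v\nmid D$. Detecting the congruence by additive characters, we get
\[
S_v=\eta_v(a)\|a\|\sum_{y\in a^{-1}A_v/A_v}\Psi_v(-yDu)\,G(y).
\]
Let $y\in c^{-1}A_v^\times$ with $a=cg$. Translating $\beta$ by $c\fb_v$ shows that $G(y)=0$ unless $\nu\in g\fb_v$. The standard evaluation of the Gauss sum of a unimodular binary form gives $G_0(y)=\eta_v(c)/\|c\|$. Replacing $y$ by $-y/D$, we obtain
\[
S_v=\sum_g\eta_v(g)\|g\|\sum_{y\in c^{-1}A_v^\times\bmod A_v}\Psi_v\Big(yu+\frac{DQ(\nu)}{a^2y}\Big),
\]
which is the local factor on the right.

Suppose $v\mid D$. Let $\mathfrak g=\sum\eta_v(y)\Psi_v(y)\neq0$, summed over $v^{-1}A_v^\times$ modulo $A_v$. The function equal to $\epsilon_v$ when $a\mid Q(\beta)-Du$, and to $0$ otherwise, is
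\[
\frac{\eta_v(\N\fb)}{\|a\|\,\mathfrak g}\sum_y\eta_v(y)\,\Psi_v\big(y(Q(\beta)-Du)\big),
\]
where $y$ runs over $(aD)^{-1}A_v^\times$ modulo $A_v$. For these $y$ we have $\nu/(ay)\in\fb_v$. The image of $d\beta$ under $Q$ is the measure $(1+\eta_v(t\,\N\fb))\,dt$ on $A_v$, so $G_0(y)=\eta_v(y\,\N\fb)\,\mathfrak g/\|aD\|$. Hence
\[
S_v=\|v\|^{-1}\sum_y\Psi_v\Big(-yDu-\frac{Q(\nu)}{a^2y}\Big).
\]
The map $y\mapsto-Dy$ is $\|v\|$-to-one onto $a^{-1}A_v^\times$ modulo $A_v$. So $S_v$ is the local factor of $\Kl(u,DQ(\nu);a)$.
\end{proof}

\subsection{Lifting to Witt vectors}
Define $\widetilde T_\fn\in\widetilde\TT$ by $\widetilde T_1=1$, $\widetilde T_\fp=T_\fp$, multiplicativity on coprime indices, and
\[
\widetilde T_{\fp^{j+1}}=T_\fp\widetilde T_{\fp^j}-|\fp|\,[\fp]^n\,\widetilde T_{\fp^{j-1}}.
\]
The $\widetilde T_\fn U^s$ form a $W$-basis of $\widetilde\TT$ lifting the monomials of $\TT$. For balls $e,e'\subset K_\infty$, define a linear form $\kappa_{e,e'}:\widetilde\TT\to W$ by
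\[
\kappa_{e,e'}(\widetilde T_\fn U^s)=\sum_{x\in X_{\fn,s}((A^2,e),(A^2,e'))}[\sgn\det x]^{-m}[x_{22}]^n.
\]

\begin{lemma}\label{L:witt}
For every $i\geq0$ there is $h_1\in\TT\setminus\fm$ with the following property. Each element of $h_1J$ has a lift $\tilde h\in\widetilde\TT$ such that $\kappa_{e,e'}(\tilde h)\equiv0\pmod{p^{i+1}}$ for all $e,e'$.
\end{lemma}
\begin{proof}
Put $W'=W/p^{i+1}$. For $\xi\in\CC^2$ let
\[
\{\xi\}=\big([\xi_1^{1/p^i}]X+[\xi_2^{1/p^i}]Y\big)^{np^i}\in W'[X,Y],
\]
and let $\mathbb V$ be the $W'$-span of these polynomials. A $p^i$-th power modulo $p^{i+1}$ depends only on its base modulo $p$. So any lift of the entrywise root $\gamma^{1/p^i}$, acting by linear substitution, sends $\{\xi\}$ to $\{\gamma\xi\}$. This makes $\mathbb V$ a coefficient module on which a scalar $a$ acts by $[a]^n$. By the usual Hecke relations, $\widetilde T_\fn$ acts on $\cF_K(\mathbb V)$ as the sum over all sublattices of index $\fn$.

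Fix $y'=(A^2,e')$ and let $x_{\bullet2}$ denote the second column of $x$. Put
\[
c_{\fn,s}(y)=\sum_{x\in X_{\fn,s}(y,y')}[\sgn\det x]^{-m}\{x_{\bullet2}\}.
\]
Since $\Gamma_y$ acts freely on the index set, $c_{\fn,s}\in\cP(\mathbb V)$. The columns of each $x$ span exactly one sublattice of index $\fn$, so $c_{\fn,s}=\widetilde T_\fn U^sc_{1,0}$. The coefficient of $Y^{np^i}$ in $\{\xi\}$ is $[\xi_2]^n$. It follows that $\kappa_{e,e'}(\tilde h)\equiv0\pmod{p^{i+1}}$ whenever $\tilde h$ kills $\cP(\mathbb V)$.

Let $\nabla$ be the space of homogeneous polynomials of degree $np^i$ over $\CC$, with $\gamma$ acting through $\gamma^{1/p^i}$. Division by $p^i$ embeds the $p$-torsion $\mathbb V[p]$ in $\nabla$. Consider the equivariant map
\[
V_k\to\nabla,\qquad\xi^{\otimes n}\mapsto(\xi_1X^{p^i}+\xi_2Y^{p^i})^n.
\]
A singular matrix with image $\CC\xi$ maps $V_k$ into $\CC\xi^{\otimes n}$, a line on which this map is injective, and it maps $\nabla$ into the image of that line. So the kernel and cokernel are negligible. By Lemma \ref{L:exact} and \eqref{E:control},
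\[
M(\mathbb V)[p]\subset M(\nabla)\cong M.
\]

In particular, the socle of $M(\mathbb V)$ has dimension at most one. By Nakayama's lemma the dual $\Hom_W(M(\mathbb V),W')$ is cyclic. It is therefore isomorphic to $\widetilde\TT/\tilde J$, where $\tilde J$ is the annihilator of $M(\mathbb V)$. Its reduction modulo $p$ is dual to $M(\mathbb V)[p]$, hence is killed by $J$. This means that every element of $J$ lifts to $\tilde J$. Now take for $h_1$ the reduction of an element of $\widetilde\TT\setminus\fm$ which kills the other primary components of $\cP(\mathbb V)$.
\end{proof}

For a fractional ideal $\fb$ and a ball $e\subset L_\infty$, define a linear form on $\cF_L(\cD)$ by
\[
\phi_{\fb,e}(F)=F(\fb\oplus B,e)(x_{22}^n).
\]

\begin{proposition}\label{P:relations}
For all $\fb$ and $e$ there is $h_1\in\TT\setminus\fm$ such that $\phi_{\fb,e}$ vanishes on $\Theta_L(h_1J)$.
\end{proposition}
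\begin{proof}
Put $y=(\fb\oplus B,e)$. The form $\phi_{\fb,e}\circ\Theta_L$ is the reduction of the form $\tilde\phi:\widetilde\TT\to W$ given by
\[
\tilde\phi(\widetilde T_\fn U^s)=\sum_{x\in X_{\fn,s}(y)}\epsilon_y(x)\,[\sgn\det x]^{-m}[x_{22}]^n.
\]
Write $x$ as in \eqref{E:genus} and $\det x=-Du\,\N\fb$. By \eqref{E:position}, the sum runs over $u\in\FF_q^\times\fn$, $a\in A$ and $\beta\in\fb$ with
\[
|u|=q^{j_0-s}|a|^2,\qquad Q(\beta)\equiv Du\bmod a,\qquad\beta/a\in e,
\]
where $j_0\in\mathbb Z$ depends only on $y$. We may instead sum over $\beta\bmod a\fb$ with the weight $\#(e\cap(\beta/a+\fb))$. This weight is a locally constant function of $\beta/a\in L_\infty/\fb$. So it is a finite combination of the characters $\Psi(\langle\cdot,\nu\rangle)$, $\nu\in\fb^\vee$, with coefficients in $p^{-i}\mathbb Z[\zeta_p]$ for some $i$.

Apply Lemma \ref{L:kloosterman}. Modulo $p^{i+1}$, the factor $|g|$ removes all but finitely many $g$. Thus $p^i\tilde\phi(\widetilde T_\fn U^s)$ is congruent modulo $p^{i+1}$ to a finite combination of sums
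\begin{equation}\label{E:Ksum}
\sum_{u\in\FF_q^\times\fn}\ \sum_{|u|=q^{j-s}|c|^2}[\sgn u]^{-m}[c]^n\Kl(u,u';c).
\end{equation}
The parameters $u'\in A$ and $j\in\mathbb Z$, and the coefficients in $W[\zeta_p]$, do not depend on $\fn$ and $s$.

Replace $s$ by $s+s_1$ for a fixed large $s_1$. Partition $\{|\xi|<1\}^2\subset K_\infty^2$ into products $e'\times e''$ of balls whose radii have product $q^{j-s_1}$ and on which $\Psi(\xi'+u'\xi'')$ is constant. To a solution of $bb'\equiv u\bmod c$, attach the matrix $\smat{(bb'-u)/c}{b}{b'}{c}$ of determinant $-u$. Then \eqref{E:kloosterman} and \eqref{E:position} turn \eqref{E:Ksum} into
\[
(-1)^m\sum_{e',e''}\Psi(e'+u'e'')\,\kappa_{e',e''}(\widetilde T_\fn U^s).
\]
So modulo $p^{i+1}$, the form $\tilde h\mapsto p^i\tilde\phi(U^{s_1}\tilde h)$ is a $W[\zeta_p]$-combination of the $\kappa_{e',e''}$. For $\tilde h$ as in Lemma \ref{L:witt}, we get $\tilde\phi(U^{s_1}\tilde h)\equiv0\pmod p$. Hence $U^{s_1}$ times the element $h_1$ of that lemma has the required property.
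\end{proof}

\subsection{The eigenform $f_L$}

\begin{theorem}\label{T:basechange}
There is $h\in\TT$ such that $\Theta_K(h)=c_f\otimes c_f$ and such that $f_L:=-\Theta_L(h)$ is a cusp form over $L$ of weight $(k,k)$ satisfying Theorem \ref{T:main}\emph{(i)}.
\end{theorem}
\begin{proof}
By Proposition \ref{P:hecke}, $\Theta_L(\TT)$ is a finite dimensional $\TT_L$-module. Let $\mathcal N$ be its $\fm_L$-primary component, and let $T\equiv1\pmod{\fm_L}$ project onto $\mathcal N$.

Write singular matrices as $\xi\ell$ and $\xi'\ell'$, with columns $\xi,\xi'$ and rows $\ell,\ell'$. This pair acts on $\cD$ by
\begin{equation}\label{E:singular}
x^{\otimes n}\mapsto(\ell x\ell'^{\,t})^n\,\xi^{\otimes n}\otimes\xi'^{\otimes n}.
\end{equation}
So $\cD/(V_k\otimes V_k)$ is negligible, and by Lemma \ref{L:ordinary} the elements of $\mathcal N$ take values in $V_k\otimes V_k$.

We claim that the $\phi_{\fb,e}$ separate the elements of $\mathcal N$. Suppose they all vanish on $F\in\mathcal N$. Take a pair $(\Lambda,e)$ and a non-zero row $\ell\in L^2$ whose kernel is not in $e$. There is $\gamma\in\GL_2(L)$ with second row $\ell$ such that $\gamma\Lambda=\fa(\fb\oplus B)$ for some ideals $\fa,\fb$, and then $\gamma e\subset L_\infty$. By Proposition \ref{P:hecke}(iv), $F(\Lambda,e)$ kills $(\ell x\bar\ell^{\,t})^n$. These $\ell$ are dense in a non-empty open subset of $L_\infty^2$, so the pairs $(\ell,\bar\ell)$ are Zariski dense in $\CC^2\times\CC^2$. Thus $F$ takes values in the annihilator of all $(\ell x\ell'^{\,t})^n$. This annihilator is negligible by \eqref{E:singular}, so $F=0$ by Lemma \ref{L:ordinary}.

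Finitely many of the $\phi_{\fb,e}$ therefore separate $\mathcal N$. Let $h_1$ be the product of the corresponding elements in Proposition \ref{P:relations}, scaled so that $h_1\equiv1\pmod\fm$. With $h_0$ from Proposition \ref{P:spectral}, put
\[
h=\bc(T)\,h_1h_0.
\]
Then $\Theta_K(h)=c_f\otimes c_f$ and $f_L\in\mathcal N$. Since $\fm h_0\subset J$, we have
\[
\fm_Lf_L\subset\mathcal N\cap\Theta_L(h_1J)=0.
\]
That is, $Uf_L=f_L$ and $T_\fP f_L=\chi(\N\fP)f_L$ for all $\fP$.
\end{proof}

We show in \S6 that $f_L\neq0$.

\section{The $L$-function of the base change}
Here we prove parts (ii) and (iii) of Theorem \ref{T:main}. In both proofs we first replace the characters by approximations. The two sides then become the values at $h$ of linear forms on $\TT$, built from $-\Theta_L$ and $\Theta_K$. We compare these forms on each monomial $T_\fn U^s$.

\subsection{CM values as moments}
Identify $K^2$ with $L$ by $(\xi_1,\xi_2)\mapsto\lambda=\xi_2\sqrt D-\xi_1$. Ideals of $B$ become $A$-lattices, and $\PP^1(K_\infty)$ becomes $L_\infty^\times/K_\infty^\times$. Put
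\[
I_r(\fa)=\int_{L_\infty^\times/K_\infty^\times}\frac{\bar\lambda^{k+r-1}}{\lambda^{r+1}}\,dc_f(\fa).
\]
If $\psi$ is anticyclotomic of exponent $r$, equivariance shows that $\psi(\fa)^{-1}I_r(\fa)$ depends only on the class of $\fa$.

\begin{lemma}[{cf.~\cite{Fra11}}]\label{L:moments}
For the representatives $\fa$ of \S1.3,
\[
I_r(\fa)=-(2\sqrt D)^{k+r-1}\,\N\fa^{-r-1}\,\tilde\pi^r\,\delta_k^rf(z_\fa).
\]
\end{lemma}
\begin{proof}
The matrix $\smat{\N\fa}{-b}01$ has monic determinant, maps $A^2$ onto $\fa$, and sends $(\xi,1)$ to $\N\fa\,(z_\fa-\xi)$. With $z=z_\fa$, this gives
\[
I_r(\fa)=\N\fa^n\int\frac{(\bar z-\xi)^{k+r-1}}{(z-\xi)^{r+1}}\,dc_f(A^2)(\xi).
\]
The integrand is $\sum_i\binom{k+r-1}i(\bar z-z)^{k+r-1-i}(z-\xi)^{i-r-1}$. The terms with $i>r$ are polynomials of degree at most $n$, so they integrate to zero. By Theorem \ref{T:teitelbaum}, the integral of $(z-\xi)^{-j-1}$ is $(-1)^j\partial^{[j]}f(z)$. Comparing with \eqref{E:delta},
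\[
I_r(\fa)=(-1)^r\,\N\fa^n(\bar z-z)^{k+r-1}\,\tilde\pi^r\delta_k^rf(z).
\]
Finally, $\bar z-z=-2\sqrt D/\N\fa$ and $k$ is even.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}(iii)}
Let $\tau\in K_\infty^\times\sqrt D$ with $\rho=|\tau|<1$, and put
\[
H_\rho=\{\lambda\in L_\infty^\times:|\lambda/\bar\lambda-1|\leq\rho\}=\{a+b\tau\neq0:a,b\in K_\infty,\ |b|\leq|a|\}.
\]
The cosets of this group are balls which partition $\PP^1(K_\infty)$. They are also unions of $\rho$-cells of $L_\infty^\times$. We have $\psi_\infty(\lambda)=\bar\lambda^n(\lambda/\bar\lambda)^{-r-1}$. On each coset, replace the last factor by a Taylor polynomial of degree $n$ in $\lambda/\bar\lambda$. This gives an approximation $\psi_\rho$ which is a homogeneous polynomial of degree $n$ in $\lambda,\bar\lambda$ on each coset. We claim that for every $\fb$,
\begin{equation}\label{E:convolution}
\int_{L_\infty^\times}\psi_\rho\,df_L(\fb\oplus B)
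=\sgn(-4D)^{-m}\sum_{\fa\in\Cl(B)}\iint\psi_\rho(\lambda\lambda')\,dc_f(\fb\fa^{-1})\,dc_f(\fa).
\end{equation}

Assume this for the moment. By \eqref{E:growth} in each variable, replacing $\psi_\rho(\lambda\lambda')$ by $\psi_\rho(\lambda)\psi_\rho(\lambda')$ changes the right side by $O(\rho^{n+1}\rho^{-n})$. Let $\rho\to0$, multiply by $\psi(\fb)^{-1}$ and sum over $\fb$. We obtain
\begin{equation}\label{E:square}
\cL(f_L,\psi)=\sgn(-4D)^{-m}\Big(\sum_{\fa\in\Cl(B)}\psi(\fa)^{-1}I_r(\fa)\Big)^2,
\end{equation}
and Lemma \ref{L:moments} gives (iii).

To prove \eqref{E:convolution}, fix $\fn$ and $s$. Let $\mathcal S$ be the set of $(\beta,\mu)\in\fb\times K$ such that $\mu-\N\beta$ generates $D\fn\,\N\fb$ and
\begin{equation}\label{E:size}
|\mu-\N\beta|=q^{-s}\rho^2|\beta|^2.
\end{equation}
For such a pair, $\mu_0=\mu/\N\fb$ is a non-zero element of $A$, and $\mu$ is a norm at $\infty$. Define $R(\mu)=\prod_vR_v$ by
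\[
R_v=\begin{cases}
\sum_{j=0}^{\operatorname{ord}_v\mu_0}\eta(v)^j&\text{if }v\nmid D,\\
1&\text{if }v\mid D,\ v\nmid\mu_0,\\
1+\eta_v(\mu)&\text{if }v\mid D,\ v\mid\mu_0.
\end{cases}
\]
We show that, with $h$ replaced by $T_\fn U^s$, both sides of \eqref{E:convolution} become
\begin{equation}\label{E:common}
\sum_{(\beta,\mu)\in\mathcal S}R(\mu)\,\sgn(\mu-\N\beta)^{-m}\,\psi_\rho(\beta).
\end{equation}

\emph{The left side.} On each $\rho$-cell we evaluate $-\Theta_L$ on the polynomial in $x_{12},x_{21}$ which defines $\psi_\rho$ there. Write $x$ as in \eqref{E:genus} and put $\mu=ad\,\N\fb$, so that $\det x=\mu-\N\beta$. By \eqref{E:position}, $x$ has position $s$ in some $\rho$-cell exactly when \eqref{E:size} holds. That cell contains $\beta/a$, and the polynomial takes the value $\psi_\rho(\beta)$ at $x$. For fixed $(\beta,\mu)$, formula \eqref{E:genus} shows that the sum of the genus character over all factorizations $\mu_0=ad$ is $(q-1)R(\mu)$. As $q-1=-1$ in $\CC$, we obtain \eqref{E:common}.

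\emph{The right side: the place $\infty$.} Identify $L\otimes_KL$ with $L\times L$ by
\[
\lambda\otimes\lambda'\mapsto(\beta,\alpha)=(\lambda\lambda',\lambda\bar\lambda').
\]
Then $\N\beta-\N\alpha=4D\det x$. For cosets $e=\lambda_0H_\rho$ and $e'=\lambda_0'H_\rho$, let $\smat db{b'}a$ be the matrix of $x$ in the bases $(\lambda_0\tau,\lambda_0)$ and $(\lambda_0'\tau,\lambda_0')$. Then
\[
\beta=\lambda_0\lambda_0'\big(a+(b+b')\tau+d\tau^2\big),\qquad
\alpha=\lambda_0\bar\lambda_0'\big(a+(b-b')\tau-d\tau^2\big).
\]
Suppose $x$ has position $s$ in $(e,e')$. These formulas show that \eqref{E:size} holds with $\mu=\N\alpha$, that $\beta\in ee'$, and that $|\beta/\alpha-\lambda_0'/\bar\lambda_0'|\leq\rho$. In particular, $x$ determines $e'$ and $e$.

Conversely, suppose \eqref{E:size} holds with $\mu=\N\alpha$. Then $\N\alpha/\N\beta=u^2$ with $u\in K_\infty$ and $|u-1|=q^{-s}\rho^2$. By Hilbert's Theorem 90, $(\beta,\alpha/u)=(\lambda_0\lambda_0',\lambda_0\bar\lambda_0')$ for some $\lambda_0,\lambda_0'$. For this choice $b=b'=0$, $|a|=1$ and $|d|=q^{-s}$, so $x$ has position $s$ in $(e,e')$.

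Hence the right side of \eqref{E:convolution} becomes \eqref{E:common} with $R(\mu)$ replaced by the number $R'$ of pairs $(\fa,\alpha)$ such that
\[
\N\alpha=\mu,\qquad(\beta,\alpha)\in\fb\fa^{-1}\otimes_A\fa,
\]
where $\fa$ runs over representatives of $\Cl(B)$. It remains to show that $R'\equiv R(\mu)\pmod p$.

\emph{The right side: the finite places.} Suppose $\mu$ is not a norm from $L$, so that $R'=0$. By Hasse's theorem $\eta_v(\mu)=-1$ at a finite place $v$. If $v$ is inert, then $\operatorname{ord}_v\mu_0$ is odd. If $v\mid D$, then $v\mid\mu_0$, since otherwise $\mu/\N\beta$ would be a $1$-unit at $v$. In both cases $R_v=0$.

Now suppose $\mu=\N\alpha_0$. Each $\alpha$ is $\alpha_0\lambda/\bar\lambda$ for a unique $\lambda\in L^\times/K^\times$. The condition on $(\fa,\alpha)$ is then $(\beta,\alpha_0)\in\fb\fc^{-1}\otimes\fc$ with $\fc=\lambda\fa$. So $R'$ is $[B^\times:\FF_q^\times]$ times the number of such ideals $\fc$ modulo $K^\times$. The index is $1$ or $q+1$, hence equals $1$ in $\CC$.

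The number of $\fc$ is a product of local numbers. Let $b_v$ and $t$ generate $\fb_v$ and $\fc_v$, with $t$ taken modulo $K_v^\times B_v^\times$. The lattice $B_v\otimes B_v$ consists of the pairs in $B_v\times B_v$ that are congruent modulo $\sqrt D$. So the local condition is that $\alpha_0t/(\bar tb_v)$ is integral and congruent to $\beta/b_v$ modulo $\sqrt D$.
\begin{itemize}
\item For split $v$ there are $\operatorname{ord}_v\mu_0+1$ solutions.
\item For inert $v$ there is one solution, and $\operatorname{ord}_v\mu_0$ is even.
\item For $v\mid D$ there are two classes $t$, with $t/\bar t\equiv\pm1$, and $(\alpha_0/b_v)^2\equiv(\beta/b_v)^2$. So there is one solution if $v\nmid\mu_0$, and there are two otherwise.
\end{itemize}
In each case the number is $R_v$. This proves \eqref{E:convolution}.\qed

\subsection{Proof of Theorem \ref{T:main}(ii)}
Let $\rho<1$ lie in $q^{\mathbb Z}$. Choose an approximation $\varphi_\rho$ with $\varphi_\rho(\zeta\xi)=\zeta^m\varphi_\rho(\xi)$ for $\zeta\in\FF_q^\times$. By the same passage to the limit as above, it suffices to prove that
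\begin{multline}\label{E:cyclotomic}
\sum_{\fb\in\Cl(B)}\int_{L_\infty^\times}\varphi_\rho(\N\xi/\N\fb)\,df_L(\fb\oplus B)\\
=\sum_u\Big(\frac uD\Big)\iint\varphi_\rho(\xi\xi')\,\eta_\infty(\xi')\,dc_f(A^2)\,dc_f(\Lambda_u).
\end{multline}
On each cell, or product of cells, we evaluate the kernel on the polynomial $x_{22}^n\varphi_\rho(x_{11}/(x_{22}\N\fb))$ on the left and $x_{22}^n\varphi_\rho(x_{11}/x_{22})$ on the right. This is consistent with the piecewise definition of $\varphi_\rho$: every $x$ that occurs has $|\det x|\leq\rho^2|x_{12}x_{21}|$, so $x_{11}/x_{22}$ lies in the same cell as $x_{12}x_{21}/x_{22}^2$.

Fix $\fn$ and $s$. For non-zero $\nu\in A$, let $\epsilon(a,d,\nu)=\prod_{v\mid a}\epsilon_v$, with $\N\fb$ replaced by $\nu$ in \eqref{E:genus}. Put
\[
\Sigma(\nu)=\sum_{a,d}\epsilon(a,d,\nu)\sgn(ad-\nu)^{-m}a^n\varphi_\rho(d/a),
\]
summed over $a,d\in A$ such that $ad-\nu$ generates $D\fn$ and has absolute value $q^{-s}\rho^2|\nu|$. Scaling $d$ shows that $\Sigma(\zeta\nu)=\Sigma(\nu)$ for $\zeta\in\FF_q^\times$. Let $r_B(\nu)$ be the number of ideals of $B$ of norm $\nu A$.

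On the left of \eqref{E:cyclotomic}, put $\nu=\N\beta/\N\fb$, so that $\eta_v(\N\fb)=\eta_v(\nu)$. The map $(\fb,\beta)\mapsto\beta\fb^{-1}$ covers each non-zero ideal of $B$ exactly $\#B^\times\equiv-1\pmod p$ times. So $-\Theta_L(T_\fn U^s)$ contributes
\begin{equation}\label{E:common2}
\sum_{\nu\text{ monic}}r_B(\nu)\,\Sigma(\nu).
\end{equation}

On the right, write $x=\smat db{b'}a$ and $\nu=bb'$. We have $x\in A^2\otimes\Lambda_u$ exactly when $x$ is integral and $(d,b')\equiv u(b,a)\pmod D$. The weight of $(x,u)$ is
\[
\Big(\frac uD\Big)\eta_\infty(b'/a)=\Big(\frac uD\Big)\prod_{v\neq\infty}\eta_v(ab').
\]
For fixed $a,d,\nu$, the sum of this weight over $b'\mid\nu$ and $u$ is $q-1$ times a product of local factors.
\begin{itemize}
\item For $v\nmid D$ the factor is $\eta_v(a)\sum_{j=0}^{\operatorname{ord}_v\nu}\eta(v)^j$.
\item For $v\mid D$ and $v\nmid a$, we need $v\nmid b'$ and $u\equiv b'/a$. The factor is $1$.
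\item For $v\mid D$, $v\mid a$ and $v\nmid d$, we need $v\nmid b$ and $u\equiv d/b$. The factor is $\eta_v(ad\nu)$.
\item If $v$ divides $D$, $a$ and $d$, the condition does not depend on $u\bmod v$. The factor is $0$.
\end{itemize}
The product is $r_B(\nu)\,\epsilon(a,d,\nu)$. So $\Theta_K(T_\fn U^s)$ contributes $(q-1)\sum_{\nu\neq0}r_B(\nu)\Sigma(\nu)$. This is $(q-1)^2=1$ times \eqref{E:common2}, which proves \eqref{E:cyclotomic}.\qed

\section{Non-vanishing, transcendence and examples}

\subsection{Proof of Theorem \ref{T:trans}}
We begin with non-vanishing. It also shows that $f_L\neq0$ and so completes the proof of Theorem \ref{T:main}. Some care is needed because characters with values in $\CC^\times$ do not detect the $p$-part of $\Cl(B)$.

Let $L_\infty^1$ be the group of elements of norm one. Summing a geometric series and arguing as in Lemma \ref{L:moments}, we find for $|t|<1$ that
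\[
G_\fa(t):=\sum_{r\geq0}I_r(\fa)t^r
=\frac{\N\fa^n(\bar z_\fa-z_\fa)^{k-1}}{(1-t)^k}\,f\Big(\frac{z_\fa-t\bar z_\fa}{1-t}\Big).
\]
So $G_\fa$ extends to a non-zero rigid analytic function on $\PP^1(\CC)\setminus L_\infty^1$ which vanishes at $t=\infty$.

Suppose that $\cL(f_L,\psi)=0$ for all anticyclotomic $\psi$ of large exponent. If $\deg D=0$, the class group is trivial. Equivariance under $B^\times$ shows that $I_r(B)=0$ unless a character of exponent $r$ exists. By \eqref{E:square}, $G_B$ is then a polynomial, which is impossible.

If $\deg D>0$, then $B^\times=\FF_q^\times$. So there exist an anticyclotomic $\psi_0$ of exponent $0$ and a character $\omega$ of the ideals with $\omega(\lambda B)=\bar\lambda/\lambda$. The characters of exponent $r$ are the twists of $\psi_0\omega^r$ by characters of $\Cl(B)$. By \eqref{E:square} the corresponding class group sums vanish for large $r$. Averaging over the twists shows that
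\begin{equation}\label{E:polynomial}
\sum_\fa\psi_0(\fa)^{-1}\,G_\fa\big(t/\omega(\fa)\big)
\end{equation}
is a polynomial, where $\fa$ runs over the Sylow $p$-subgroup of $\Cl(B)$. This identity holds on the complement of a compact set, since such a complement is connected.

Let $\fa^{p^i}=\lambda B$ and suppose $\omega(\fa)\in L_\infty$. Then $\omega(\fa)^{p^i}=\bar\lambda/\lambda$, and as $L_\infty/L$ is separable we get $\omega(\fa)\in L$. This element generates $\bar\fa/\fa$, so $\fa^2$ is principal. Since $p$ is odd, $\fa$ is principal. Thus for every non-trivial class in \eqref{E:polynomial}, the compact set $\omega(\fa)L_\infty^1$ is disjoint from $L_\infty^1$, and the corresponding term is analytic near $L_\infty^1$. It follows that $G_B$ extends to all of $\PP^1(\CC)$. It vanishes at $\infty$, so it is zero, a contradiction.

Now let $f$ have algebraic coefficients. By \cite[\S1.5]{CG23} or \cite[\S1.3]{GV25}, the value $\delta_k^rf(z_\fa)$ is an algebraic multiple of $(w_\fa/\tilde\pi)^{k+2r}$, where $w_\fa$ is a period of a Drinfeld module over $\overline K$ with CM by $B$. All such modules are isogenous, so $w_\fa\in\overline K^\times w$. The values $\psi(\fa)$ are algebraic. Hence Theorem \ref{T:main}(iii) gives the stated monomial.

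The numbers $w$ and $\tilde\pi$ are algebraically independent over $\overline K$, by Thiery's theorem \cite{Thi92} and the Legendre relation; see also \cite{CP12}. For $r\neq r'$, the vectors $(2k+4r,2k+2r)$ and $(2k+4r',2k+2r')$ are linearly independent over $\mathbb Q$. The remaining assertions follow.\qed

\subsection{Examples}\label{S:examples}
We close with two families satisfying (H1) and (H2).

\begin{example}
Let $k-2$ be a positive multiple of $q-1$, and let $t(z)$ be the usual parameter at infinity. By Petrov \cite{Pet13},
\[
f=\sum_{a\text{ monic}}a^{k-1}t(az)
\]
is an eigenform in $S_{k,1}$ with $\chi=1$, so (H1) holds. The map $f'\mapsto f'(z)-\theta^{k-1}f'(\theta z)$ embeds its eigenspace in the slope zero part of $S_k(\Gamma_1(\theta))$. That space has dimension one \cite[\S1]{Hat21}, so (H2) holds.
\end{example}

\begin{example}
Let $\mathbf g=1-(\theta^q-\theta)t^{q-1}+\cdots$ and $\mathbf h=-t-t^{1+(q-1)^2}+\cdots$ be the generators of the ring of modular forms \cite{Gek88}. For $1\leq j\leq q$, the form $f=\mathbf g^j\mathbf h^2=\sum a_it^i$ spans its space of cusp forms. So it is an eigenform and (H2) holds.

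For monic $a$, the coefficient of $t^2$ in $T_af$ gives $\chi(a)=\sum_ia_{q^i+1}C_{a,i}$, where $\sum_iC_{a,i}Z^{q^i}$ is the Carlitz polynomial of $a$ (cf.~\cite{Arm11}). This expression is $\FF_q$-linear in $a$, and $\chi(\theta^i)=\chi(\theta)^i$. Hence
\[
\chi(a)=a\big(\theta-j(\theta^q-\theta)\big).
\]
For a prime $\fq$ of degree two, we get $\chi(\fq)\equiv j(j+1)(\theta^q-\theta)^2\pmod\fq$. So (H1) holds whenever $p\nmid j(j+1)$. The smallest case is $q=3$ and $f=\mathbf g\mathbf h^2$, of weight $10$.
\end{example}

\end{document}
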